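\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ox}{\otimes}
\newcommand{\der}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\bn}{{\bar n}}
\newcommand{\qand}{\quad\text{and}\quad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Non-triviality of the Greek letter elements]{On the non-triviality of the Greek letter elements at a large prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $n$-th Greek letter element $\alpha^{(n)}_s$ in the Adams-Novikov $E_2$-term of the sphere is non-zero for every $s\ge1$, provided that $n\ge4$ and $p\ge 12n-19$. It follows that every member of the delta family is non-trivial in the stable homotopy groups of spheres for $p\ge29$. The proof combines Bockstein exact sequences with a linear form of the right unit formula, and does not need the structure of the chromatic $E_1$-terms.
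\end{abstract}
\maketitle

\section{Introduction}

Fix an odd prime $p$, and let $S^0$ be the $p$-local sphere spectrum. The Brown-Peterson spectrum gives the Hopf algebroid
$$
(BP_*,BP_*BP)=(\Z_{(p)}[v_1,v_2,\dots],\,BP_*[t_1,t_2,\dots]),
$$
for which we use Hazewinkel's generators. Writing $H^*M$ for $\Ext^*_{BP_*BP}(BP_*,M)$, we have the Adams-Novikov spectral sequence
\begin{equation}\label{ANSS}
E_2^*=H^*BP_*\Longrightarrow \pi_*(S^0).
\end{equation}
Put $v_0=p$ and $I_m=(v_0,\dots,v_{m-1})$, and let $\der_m$ be the connecting homomorphism of the short exact sequence
$$
0\to BP_*/I_m\xrightarrow{v_m}BP_*/I_m\to BP_*/I_{m+1}\to0.
$$
The $n$-th Greek letter elements are
$$
\alpha^{(n)}_s=\der_0\der_1\cdots\der_{n-1}(v_n^s)\in H^nBP_*\qquad(s\ge1).
$$
For $n=1,2,3$ they are the alpha, beta and gamma elements, and none of them is zero. For the gamma elements this is a theorem of Miller, Ravenel and Wilson \cite{mrw}. We answer the same question for $n\ge4$, when the prime exceeds a linear function of $n$.

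\begin{theorem}\label{main}
Let $n\ge4$ and $p\ge12n-19$. Then $\alpha^{(n)}_s\ne0$ in $H^nBP_*$ for every $s\ge1$. Moreover, $\alpha^{(n)}_s$ is not divisible by $p$.
\end{theorem}

Put $V(-1)=S^0$. Suppose that for $0\le m\le n$ the spectrum $V(m-1)$ has a self-map inducing $v_m$ on $BP$-homology, with cofiber $V(m)$. By the geometric boundary theorem \cite[2.3.4]{r}, the element $\pm\alpha^{(n)}_s$ is then a permanent cycle corresponding to the composite
\begin{equation}\label{comp}
\Sigma^{s|v_n|}S^0\to\Sigma^{s|v_n|}V(n-1)\xrightarrow{v_n^s}V(n-1)\to \Sigma^{n+|v_1|+\dots+|v_{n-1}|}S^0,
\end{equation}
whose outer maps are the inclusion of the bottom cell and the projection to the top cell. A non-zero differential of \eqref{ANSS} has length at least $2p-1>n$, and so cannot hit $\alpha^{(n)}_s$.

\begin{corollary}
Let $n\ge4$ and $p\ge12n-19$. If these self-maps exist, then the composite \eqref{comp} has order $p$ in $\pi_*(S^0)$ for every $s\ge1$.
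\end{corollary}

Toda \cite{toda} constructed $V(3)$ for $p\ge7$. Improving on \cite{oai}, Angeltveit \cite[Th.~1.1 and \S1.1]{ang} has recently constructed the self-map $v_4$ of $V(3)$ for $p\ge11$. For $n=4$ we denote the composite \eqref{comp} by $\delta_s$.

\begin{corollary}
Let $p\ge29$. Then $\delta_s\in\pi_{2s(p^4-1)-2p^3-2p^2-2p+2}(S^0)$ has order $p$ for every $s\ge1$.
\end{corollary}

The closest earlier result is due to Tanabe \cite{tanabe}, who proved that $\alpha^{(n)}_s\ne0$ for $1\le s\le p-1$ and $p\ge n$. For $s\not\equiv0,\dots,n-1$ mod $p$, the corresponding elements of the classical Adams $E_2$-term were studied by Wang and Zheng \cite{wz}. The Greek letter elements are shown to be permanent cycles for the $E(n)$-local sphere at large primes in \cite{sy}, and for $n^2\le2p-1$ in \cite{kss}. The statements of \cite{kss} add that the resulting elements of $\pi_*(L_nS^0)$ have order $p$. Read as an assertion on the $E_2$-term, this overlaps with Theorem \ref{main} in the range $n^2\le 2p-1$. We have not been able to verify that assertion, and we do not use it. Our method leaves open the primes $p<12n-19$.

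The proof in \cite{mrw} rests on a computation of chromatic $E_1$-terms, few of which are known at higher heights (see \cite{nakai}, \cite{ks}, \cite{ss}). We take two ideas from the work of K.~Shimomura and M.~Shimomura \cite{ss} on products in $\pi_*(V(1))$. The first, which goes back to \cite{mrw}, is to prove non-triviality by controlling the possible sources in the $v_m$-Bockstein exact sequences. The second is the use in \cite[\S4]{ss} of cochains $T_k\equiv t_k^p$ which make the right unit formula linear modulo $(p,v_1^2)$. We extend these cochains to matrices, for which the formula is exact. This allows us to replace high $p$-th powers in the cobar complex by independent variables, one $p$-adic digit of $s$ at a time, and the Bockstein sequences show that no source is lost in doing so. Treating Frobenius twists as independent is familiar from the May spectral sequence and from generic cohomology \cite{cpsk}.

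Section two states the mod $p$ version of the main result, Theorem \ref{modp}, along with two general lemmas. In section three we derive Theorems \ref{modp} and \ref{main} from Lemmas \ref{key} and \ref{local}, which deal with the cases $p\mid s$ and $p\nmid s$. The matrices are introduced in section four, and the complexes built from them in section five. The last two sections contain the proofs of the two lemmas.

\section{The Greek letter elements of the Moore spectrum}

From now on, $n\ge4$ and $p\ge12n-19$. We call the cohomological degree the \emph{dimension}, and we halve the internal degree, so that $|v_i|=|t_i|=p^i-1$. Put
$$
x_s=\der_1\cdots\der_{n-1}(v_n^s)\in H^{n-1}(BP_*/p),\qquad
D=|x_s|=s(p^n-1)-\sum_{i=1}^{n-1}(p^i-1).
$$

\begin{theorem}\label{modp}
The element $x_s$ is non-zero for every $s\ge1$.
\end{theorem}

We regard the unnormalized cobar complex $\wt C$ of $BP_*$ as a cosimplicial ring. The ring $\wt C^k$ represents $p$-typical formal group laws $F_0,\dots,F_k$ joined by compatible strict isomorphisms. We call $0,\dots,k$ the \emph{vertices}, and write $v_c^{(i)}$ and $t_c^{(ii')}$ for the coefficients of the laws and of the isomorphisms. Thus $\wt C^k$ is polynomial on the elements $v_c=v_c^{(0)}$ and $t_c^{(0i)}$.

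Put $C=\wt C/p$, and let $I$ be its cosimplicial ideal $(v_1,v_2,\dots)$. The \emph{weight} of a monomial is its total exponent in the $v_c$. The weight defines the $I$-adic, or algebraic Novikov, filtration.

Let $\bn\ge2$ and $\Lambda=\F_p[v_1,\dots,v_{\bn-1}]$. In our applications $\bn$ is $n$ or $n-1$. Let $K$ be a cosimplicial $C$-module or a complex of $\Lambda$-modules, whose terms are free over $\Lambda$. The exact sequences
\begin{equation}\label{ses}
0\to K/I_m\xrightarrow{v_m}K/I_m\to K/I_{m+1}\to0\qquad(1\le m<\bn)
\end{equation}
give a homomorphism $\der=\der_1\cdots\der_{\bn-1}\colon H^0(K/I_\bn)\to H^{\bn-1}K$. The following is a form of the acyclicity lemma of \cite{ps}.

\begin{lemma}\label{bock}
Let $K$ be a complex of free $\Lambda$-modules. Suppose that $H^i(K/I_\bn)=0$ for $i<0$, and that $H^i(v_m^{-1}K/I_m)=0$ for $i<\bn-1$ and $1\le m<\bn$. Then $H^iK=0$ for $i<\bn-1$, and $\der$ is injective.
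\end{lemma}

\begin{proof}
We show by descending induction on $m$ that $H^i(K/I_m)=0$ for $i<\bn-m$. If this holds for $m+1$, then $v_m$ acts injectively on these groups by \eqref{ses}. They vanish after inverting $v_m$, and so they are zero. In particular, $\der_m$ is injective on $H^{\bn-m-1}(K/I_{m+1})$.
\end{proof}

\begin{lemma}\label{lead}
Let $K$ be a filtered complex whose filtration is finite in each dimension, and suppose that $H^{i-1}(\gr K)=0$. Then $H^{i-1}K=0$, and a cocycle whose leading term is non-zero in $H^i(\gr K)$ is non-zero in $H^iK$.
\end{lemma}

\begin{proof}
The spectral sequence of the filtration vanishes in dimension $i-1$.
\end{proof}

All our filtrations are given by values assigned to monomials, and multiplication by $v_m$ shifts the value by a constant. The sequences \eqref{ses} therefore remain exact at each stage of the filtration. It follows that $\der_m$ commutes with taking leading terms. It is also defined on truncations; for example, a $0$-cocycle modulo $I_n+I^w$ yields a class modulo $I^{w-n+1}$ under $\der_1\cdots\der_{n-1}$.

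\section{Proofs of Theorems \ref{modp} and \ref{main}}

Write $s=\sum_is_ip^i$ with $0\le s_i<p$, and put $s_i=0$ for $i<0$. In this section we take for granted the following two lemmas, which are proved in sections six and seven.

\begin{lemma}\label{key}
There are cohomology classes $\xi_j$ and $\xi'_j$ for $j\ge1$, with $\xi_j=x_s$ for large $j$, such that the following hold whenever
\begin{equation}\label{dig}
s_j\le3n-5\qand s_i\le n-2\ \text{ for all $i>j$}.
\end{equation}
\begin{enumerate}
\item If $s_{j-1}\ge s_j+2n-2$, then $\xi_j\ne0$.
\item If $s_{j-1}<s_j+2n-2$ and $\xi_j=0$, then $\xi'_j=0$.
\item If $s_j\ge n-1$, then $\xi'_j\ne0$.
\item If $s_j\le n-2$, $j\ge2$ and $\xi'_j=0$, then $\xi_{j-1}=0$.
\item If $1\le s_j\le n-2$ and $p^j\mid s$, then $\xi'_j\ne0$.
\end{enumerate}
\end{lemma}

Let $E(n)_*=\Z_{(p)}[v_1,\dots,v_{n-1},v_n^{\pm1}]$. We use $H^*$ also for the cohomology of $E(n)_*E(n)$-comodules.

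\begin{lemma}\label{local}
Suppose that $p\nmid s$.
\begin{enumerate}
\item The image of $x_s$ in $H^{n-1}(E(n)_*/p)$ is non-zero.
\item If $s_0=n-1$, then the image of $\alpha^{(n)}_s$ in $H^n(E(n)_*/I_n)$ is non-zero.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{modp}}
Let $p^k$ be the largest power of $p$ dividing $s$. By Lemma \ref{local} we may assume that $k\ge1$. Suppose that $x_s=0$. Every large $j$ satisfies both \eqref{dig} and $\xi_j=0$, and we take the least $j\ge k$ with these two properties.

We apply Lemma \ref{key}. By (1) we have $s_{j-1}<s_j+2n-2$, and so $\xi'_j=0$ by (2). Then (3) gives $s_j\le n-2$, and (5) gives $j>k$. Hence $s_{j-1}\le3n-5$, and $\xi_{j-1}=0$ by (4). This contradicts the choice of $j$. \qed

\subsection{Proof of Theorem \ref{main}}
If $s_0=n-1$, the theorem follows from Lemma \ref{local}(2). Otherwise $p\nmid D$, and we use the Adams operation for $\lambda=1+p$.

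The functor $F\mapsto F^\lambda$, where $F^\lambda(x,y)=\lambda^{-1}F(\lambda x,\lambda y)$, acts on the part of $\wt C$ of degree $e$ by $\lambda^e$. The series $\lambda^{-1}[\lambda]_F(x)$ is a strict isomorphism $F\to F^\lambda$, natural in $F$. It yields a left $BP_*$-linear homotopy $\theta\colon\wt C^{k+1}\to\wt C^k$ with
$$
d\theta+\theta d=\lambda^e-1\quad\text{in degree $e$.}
$$
Modulo $p$ the right hand side is zero. Thus $\theta$ acts on $H^*(BP_*/I_m)$ for $m\ge1$, and commutes with $\der_m$ up to sign. Since $\theta$ vanishes in dimension zero, we get $\theta x_s=0$.

Suppose that $\alpha^{(n)}_s=\der_0x_s$ is zero. Then $x_s$ is the reduction of the class of an integral cocycle $\wt x$, and $d\theta\wt x=(\lambda^D-1)\wt x$. Here $\lambda^D-1$ is $p$ times a unit. So the class of $\wt x$ is a unit multiple of $\der_0(\theta x_s)=0$, which contradicts Theorem \ref{modp}. The homotopy also shows that $p$ annihilates $H^nBP_*$ in degree $D$. Hence $\alpha^{(n)}_s$ is not divisible by $p$. \qed

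\section{Some matrices over the cobar complex}

We consider infinite matrices over $\wt C$, with the entry in row $l$ and column $c$ said to be at \emph{position} $(l,c)$. Put
$$
N^i_{lc}=(v^{(i)}_{c-l})^{p^l}\quad(0\le l<c)\qand S^{ii'}_{lc}=(t^{(ii')}_{c-l})^{p^l}\quad(0\le l\le c),
$$
where $t_0=1$ and the other entries are zero. The columns of $N^i$ are indexed by $c\ge1$, and those of $S^{ii'}$ by $c\ge0$. Let $\Phi^i$ be obtained from $-N^i$ by putting $p$ at the positions $(c,c)$. If $\ell^i=(1,\ell^i_1,\ell^i_2,\dots)$ is the row of coefficients of the logarithm of $F_i$, then the formulas of Hazewinkel and Quillen \cite[A2.2.1, A2.1.27]{r} read
$$
\ell^i\Phi^i=0\qand \ell^1=\ell^0S^{01}.
$$
Here and below, a formula written for the vertices $0,1,2,\dots$ is meant for every weakly increasing sequence of vertices.

\begin{proposition}\label{mat}
There are unique matrices $T^{01}$ and $B^{012}$ over $\wt C$, with finite columns and with rows indexed by $l\ge1$, such that
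$$
\Phi^0T^{01}=S^{01}\Phi^1\qand \Phi^0B^{012}=S^{02}-S^{01}S^{12}.
$$
The matrix $T$ is upper unitriangular, and $B_{lc}=0$ unless $l<c$. If a vertex is repeated, then $S$ and $T$ are identity matrices and $B=0$. Modulo $p$ we have
\begin{equation}\label{rel}
\begin{aligned}
N^0T^{01}&=S^{01}N^1, & S^{01}S^{12}-S^{02}&=N^0B^{012},\\
T^{01}T^{12}-T^{02}&=B^{012}N^2, &\quad T^{01}B^{123}+B^{013}&=B^{012}S^{23}+B^{023}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $y$ be a finite column over $\wt C^k$ with $\ell^0y=0$. Without its row $0$, the matrix $\Phi^0$ is triangular with diagonal $p$. So there is a unique finite column $z$ over $\wt C^k[1/p]$ for which $y-\Phi^0z$ vanishes outside row $0$. Multiplying by $\ell^0$ shows that $y=\Phi^0z$. Since $N^0_{c-1,c}$ is a power of $v_1$, the matrix $\Phi^0$ is injective modulo $p$. Hence $z$ is integral.

Apply this to the columns of $S^{01}\Phi^1$ and $S^{02}-S^{01}S^{12}$. We obtain $T$ and $B$ of the stated shapes, and the first line of \eqref{rel}. The equality $T^{01}T^{12}-T^{02}=-B^{012}\Phi^2$ and the last equality of \eqref{rel} hold integrally, since they hold after multiplication by $\Phi^0$ on the left.
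\end{proof}

Row $0$ of the first relation is
\begin{equation}\label{row0}
\sum_{l=1}^cv_lT_{lc}=\sum_{l=0}^{c-1}t_l\,\eta_R(v_{c-l})^{p^l},
\end{equation}
so that $T_{1,k+1}$ plays the role of the cochain $T_k$ of \cite[\S4]{ss}. We put $U_{lc}=T_{lc}-S_{lc}$ for $l\ge1$.

Let $Z$ be the universal cosimplicial $\F_p$-algebra carrying matrices $N$, $S$, $T$, $B$ of the same triangular shapes, which satisfy \eqref{rel} and the conditions on repeated vertices. It represents the nerve of a $2$-groupoid of two-term complexes $N$, chain isomorphisms $(S,T)$ and homotopies $B$. Proposition \ref{mat} gives a map $Z\to C$. An entry at $(l,c)$ has degree $p^c-p^l$.

\begin{lemma}\label{Z}
The algebra $Z^k$ is polynomial on the entries at the positions $(l,c)$, $l<c$, of $N^0$, $S^{0i}$, $U^{0i}$ and $B^{0ii'}$, where $0<i\le k$ and $i<i'\le k$. Every entry at $(l,c)$, for any vertices, is a linear combination of \emph{paths}, that is, of products of generators at positions $(l,l_1),(l_1,l_2),\dots,(l_e,c)$. For an entry of $N$ or $U$, each of these paths has a factor from $N$ or $U$.
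\end{lemma}

\begin{proof}
The relations \eqref{rel} whose first vertex is $0$ determine all the matrices from the listed ones. The relations with first vertex $i>0$ follow from these, as one sees on multiplying them on the left by $S^{0i}$ or $T^{0i}$. This proves the first assertion.

Give an entry at $(l,c)$ the \emph{multidegree} with component $1$ at $c$ and $-1$ at $l$. The relations are homogeneous, and a monomial of this multidegree is a path. Finally, if $N^0$ and all $U^{0i}$ vanish, then so do all $N^i$ and $U^{ii'}$.
\end{proof}

We next refine the weight filtration of $C$. Fix $\bn\in\{n-1,n\}$. Define the \emph{mass} of a monomial additively, giving $t_c$ the mass $p^c$, and giving $v_c$ the mass $p^c$ if $c\ge\bn$ and $0$ if $c<\bn$. We filter $C$ decreasingly by the pair (weight, mass), in the lexicographic order.

\begin{lemma}\label{gr}
This filtration is cosimplicial. In $A=\gr C$, we have $t^{(02)}_c=t_c^{(01)}+t_c^{(12)}$, and
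$$
v^{(1)}_c=v_c\quad(c<\bn),\qquad v^{(1)}_c=v_c+\sum_{m=1}^{\bn-1}v_m\,t_{c-m}^{p^m}\quad(c\ge\bn).
$$
The element $U_{lc}$ lies in $I^{p^l}$, and has filtration at least $(p^l,p^c)$ if $c-l\ge\bn$. The element $B_{lc}$ has filtration $(0,p^c)$, and its leading term is the cocycle
$$
b_{c-l,l-1}=\frac1p\Big((t_{c-l}\ox1+1\ox t_{c-l})^{p^l}-t_{c-l}^{p^l}\ox1-1\ox t_{c-l}^{p^l}\Big).
$$
\end{lemma}

\begin{proof}
Let $\wt I=(v_1,v_2,\dots)\subset\wt C^k$. For $l\ge1$ we have $pU_{lc}=(N^0T-SN^1)_{lc}$. Since $\eta_R(v_i)\in(p)+\wt I$, the entries of $N^1$ in the rows $\ge l$ lie in $(p^2)+\wt I^{p^l}$ and in $(p^3)+\wt I$. Therefore $U_{lc}$ lies in $(p)+\wt I^{p^l}$ and in $(p^2)+\wt I$. Row $0$ of the first line of \eqref{rel} now gives
$$
v_c^{(1)}\equiv\sum_{m=1}^cv_mt_{c-m}^{p^m}\mod I^2,\qquad
t_c^{(02)}\equiv\sum_{m=0}^ct_m^{(01)}(t^{(12)}_{c-m})^{p^m}\mod I.
$$
Comparing masses, we obtain the assertions on $A$.

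Let $y_m$ and $z_m$ be the summands of these two sums, with $c-l$ in place of $c$. The definitions of $T$ and $B$ give
\begin{align*}
pU_{lc}&\equiv\textstyle\sum_my_m^{p^l}-(\sum_my_m)^{p^l}\mod(p^2)+\wt I^{p^l+1},\\
pB_{lc}&\equiv\textstyle(\sum_mz_m)^{p^l}-\sum_mz_m^{p^l}\mod(p^2)+\wt I.
\end{align*}
Each $y_m$ has mass at least $p^{c-l}$ if $c-l\ge\bn$. Each $z_m$ has mass at least $p^{c-l}$, with equality only for $m=0$ and $m=c-l$. The remaining assertions follow.
\end{proof}

Thus $A$ is a cosimplicial algebra over $\Lambda=\F_p[v_1,\dots,v_{\bn-1}]$. We denote its summand of mass $\rho$ by $A_\rho$.

\section{The complexes $K_j$ and the classes $\xi_j$ and $\xi_j'$}

Throughout this section, $j\ge0$ and $r=j+n$. We write $\bar s_j=\sum_{i<j}s_ip^i$ and $\mu_c=s_{c-n}-s_c$.

\subsection{The algebras $C_r$}
Let $Z_{<r}\subset Z$ be the cosimplicial subalgebra generated by the entries in the columns $c<r$. We define $C_r$ to be the quotient of $C\ox_{Z_{<r}}Z$ by the ideal generated by $I^{p^{j+1}}$ and by the entries of $N$ and $U$ at the positions $(l,c)$ with $c\ge r$ and $c-l<n$.

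Such a position has $l>j$. By Lemmas \ref{Z} and \ref{gr}, the ideal is cosimplicial, and $C_r$ is a polynomial algebra over $C/I^{p^{j+1}}$ on the remaining generators in the columns $c\ge r$. We call these the \emph{free} generators. The components at $c\ge r$ of the multidegree grade $C_r$. Evaluating the generators of column $r$ in $C$ gives a map of cosimplicial $C$-algebras
$$
\phi\colon C_r\to C_{r+1}/I^{p^{j+1}}.
$$

We extend the filtration of Lemma \ref{gr} to the source and the target of $\phi$. The generators in the columns $c>r$ are given the value $(0,0)$. In column $r$, the generators $N_{lr}$ and $U_{lr}$ are given $(p^l,p^r)$, and $S_{lr}$ and $B_{lr}$ are given $(0,p^r)$. In particular, this defines the weight on $C_r$.

The entries of $S$, $U$ and $B$ above the diagonal in $C$ lie in the ideal generated by the $t_c$. Hence, modulo terms of higher filtration, column $r$ of \eqref{rel} reads
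\begin{equation}\label{W}
\begin{gathered}
N^1_{lr}-N^0_{lr}=\sum_{m=1}^{\bn-1}v_m^{p^l}S^{01}_{l+m,r},\qquad
U^{12}_{lr}-U^{02}_{lr}+U^{01}_{lr}=-\sum_{m=1}^{\bn-1}v_m^{p^l}B^{012}_{l+m,r},\\
S^{12}_{lr}-S^{02}_{lr}+S^{01}_{lr}=0,\qquad B^{123}_{lr}-B^{023}_{lr}+B^{013}_{lr}-B^{012}_{lr}=0,
\end{gathered}
\end{equation}
where $l\le r-\bn$ in the first line. So the filtration of $C_r$ is cosimplicial, and $\phi$ preserves it by Lemma \ref{gr}.

Let $W$ be the cosimplicial free $\Lambda$-module defined by \eqref{W}. Its normalized complex has the basis
$$
N_{lr}\ (0\le l\le r-\bn),\quad S_{lr}\ (0\le l<r),\quad U_{lr}\ (1\le l\le r-\bn),\quad B_{lr}\ (1\le l<r),
$$
in dimensions $0,1,1,2$, and \eqref{W} gives its differential. Taking leading terms of the entries in $C$ defines a map $W\to A_{p^r}$, and hence maps
$$
\varphi\colon\Sym^aW\ox_\Lambda A_{\rho-ap^r}\to A_\rho .
$$
Here $\Sym^aW=0$ for $a<0$. Let $Q(a,\rho)$ be the mapping cone of $\varphi$.

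\begin{proposition}\label{cone}
Suppose that $a<p$ and
\begin{equation}\label{range}
(a-1)p^r+(\bn-2)p^{r-1}<\rho<(a+1)p^r.
\end{equation}
Then $Q=Q(a,\rho)$ satisfies $H^iQ=0$ for $i<\bn-1$, and $\der\colon H^0(Q/I_\bn)\to H^{\bn-1}Q$ is injective.
\end{proposition}

\begin{proof}
If $a<0$, then $\rho<0$ and $Q=0$. For $a\ge0$ we verify the hypotheses of Lemma \ref{bock}. In dimension zero, $\varphi$ sends $N_{lr}$ to $v_{r-l}^{p^l}$. The exponent of $v_{r-l}$ in a monomial of mass $\rho-ap^r<p^r$ is less than $p^l$. Hence $\varphi$ is injective modulo $I_\bn$ in dimension zero, and $Q/I_\bn$ has no negative cohomology.

Let $1\le m<\bn$. The $(v_{m+1},\dots,v_{\bn-1})$-adic filtration of $v_m^{-1}Q/I_m$ is finite in each dimension, degree and weight. So we may change the base from $\Lambda$ to $\F_p[v_m^{\pm1}]$, sending the other generators to zero.

Then $A$ becomes a tensor product over $i\ge1$. For $i<\bn-m$, the factor is the cobar complex of $\F_p[t_i]$ with $t_i$ primitive. For $i\ge\bn-m$, it is the cobar complex with coefficients in $\F_p[v_{i+m}]$, where $v_{i+m}\mapsto v_{i+m}+v_mt_i^{p^m}$. The latter computes the cohomology of $\F_p[t_i]/(t_i^{p^m})$. Therefore $H^*A$ is the free graded commutative algebra on
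$$
[t_i^{p^l}]\ \text{ of mass $p^{i+l}$}\qand[b_{i,l}]\ \text{ of mass $p^{i+l+1}$},\qquad\text{where $i<\bn-m$ or $l<m$.}
$$
In $W$, the generator $N_{lr}$ cancels $S_{l+m,r}$, and $U_{lr}$ cancels $B_{l+m,r}$. By Lemma \ref{gr}, the remaining generators of $W$ map bijectively to the generators of $H^*A$ of mass $p^r$.

Since $a<p$, the cohomology of $\Sym^aW$ is the graded symmetric power of $H^*W$. Thus $\varphi$ is injective on cohomology, and its image is spanned by the monomials with exactly $a$ factors of mass $p^r$. A monomial of mass $\rho$ has no factor of mass greater than $p^r$. If its dimension is at most $\bn-2$ and it has $a'$ factors of mass $p^r$, then
$$
a'p^r\le\rho\le a'p^r+(\bn-2)p^{r-1},
$$
and so $a'=a$ by \eqref{range}. Hence the cone has no cohomology below dimension $\bn-1$.
\end{proof}

\subsection{The classes}
Put $e_l=N_{l,l+n}\in C_r$ for $l\ge j$. By \eqref{rel}, the element $e_l$ is a cocycle for $l>j$, and $e_j$ is a cocycle modulo $I_n$. We call the other free generators \emph{extra}.

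Consider a monomial of $C_r$ of multidegree $(\mu_c)_{c\ge r}$, and let $u_l$ be the number of its free factors in row $l$. It has $\mu_c+u_c$ factors in each column $c\ge r$. By descending induction on $l\ge j$, we obtain
\begin{equation}\label{count}
\begin{aligned}
u_l=s_l&+\#\{\text{extra factors in the rows }l,\ l+n,\dots\}\\
&-\#\{\text{extra factors in the columns }l+n,\ l+2n,\dots\}.
\end{aligned}
\end{equation}

For $c\ge r$, we call a monomial \emph{excessive at $c$} if it has more than $s_{c-1}+s_{c-2}+3n-5$ factors at positions $(l,c')$ with $c-2\le l<c\le c'$. A path from such an $l$ to such a $c'$ again has a factor of this kind. So these monomials span a cosimplicial ideal.

Let $K_j$ be the part of $C_r$ of multidegree $(\mu_c)_{c\ge r}$, modulo the monomials which are excessive at some $c\ge r$. Define $K'_j$ in the same way, using excess only at $c>r$. We have maps
$$
K_j\longleftarrow K'_j\xrightarrow{\ \phi\ }K_{j+1}/I^{p^{j+1}}.
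$$
The element
$$
\Xi_j=v_n^{\bar s_j}\prod_{l\ge j}e_l^{s_l}\in K'_j
$$
is a cocycle modulo $I_n$, and $\phi(\Xi_j)=\Xi_{j+1}$. Let $K\langle w\rangle$ denote the quotient of $K$ by the monomials of weight greater than $w$. On $K'_j$ we use the weight of the source of $\phi$, and on $K_{j+1}$ that of the target, which is the $I$-adic one. For $j\ge1$ we define
\begin{align*}
\xi_j&=\der_1\cdots\der_{n-1}\Xi_{j+1}\in H^{n-1}K_{j+1}\langle6np^j\rangle,\\
\xi'_j&=\der_1\cdots\der_{n-1}\Xi_j\in H^{n-1}K'_j\langle6np^j\rangle.
\end{align*}
These classes have degree $D$, and $\phi_*\xi'_j=\xi_j$. If $j$ is large, then $K_{j+1}\langle6np^j\rangle$ agrees with $C$ in the degrees concerned, and $\xi_j=x_s$.

The complex $K_{j+1}\ox_C\F_p$ splits into summands $Y_u$ according to the numbers $u=(u_0,\dots,u_r)$. In weights less than $p^{j+1}$, the relations \eqref{W} identify the associated graded of $\phi\colon K'_j\to K_{j+1}/I^{p^{j+1}}$ with the sum of the maps $1_{Y_u}\ox\varphi$. Thus
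\begin{equation}\label{grcone}
\gr\operatorname{Cone}(\phi)=\bigoplus_{u,\rho}Y_u\ox Q(a,\rho),\qquad a=\mu_r+u_r.
\end{equation}
For $\bn=n-1$, the module $W$ has generators $N_{j+1,r}$ and $U_{j+1,r}$ which are absent from $C_r$, but their weight $p^{j+1}$ is outside this range.

\begin{lemma}\label{est}
Assume \eqref{dig}. Let $Y_u\ne0$ and $a=\mu_r+u_r$. Then $a\le s_j+4n-7<p-1$. If $Y_u\ox Q(a',\rho)$, for some $a'$, contains a monomial of degree $D$ and weight at most $w$, then
$$
(s_{j-1}-n+1-\epsilon)p^{r-1}-wp^{\bn-1}<\rho-ap^r<\frac{s_{j-1}+s_j+4n-7}{p-1}\,p^r.
$$
Here $\epsilon=0$ for $j\ge1$, and $\epsilon=2$ for $j=0$.
\end{lemma}

\begin{proof}
Since the monomials of $Y_u$ are not excessive at $r+1$, we have
\begin{equation}\label{exc}
a+u_{r-1}-s_{r-1}\le s_j+3n-5.
\end{equation}
This gives the bound on $a$. We also have
$$
\sum_{l\le r}u_l=\sum_{c>r}\mu_c=s_{j+1}+\dots+s_r\le n(n-2)\le(n-3)p.
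$$
The degree of $Y_u$ is $\sum_{c>r}\mu_cp^c-\sum_{l\le r}u_lp^l$. So the factor of our monomial in $Q(a',\rho)$ has degree
$$
D'=ap^r+p^n\bar s_j-\bar s_r+\sum_{l<r}u_lp^l-\sum_{i=1}^{n-1}(p^i-1).
$$
From \eqref{exc} and $s_{r-1},s_{r-2}\le n-2$, we deduce
$$
(s_{j-1}-n+1-\epsilon)p^{r-1}<D'-ap^r<(s_{j-1}+s_j+4n-7-a)p^{r-1}.
$$
A generator of mass $p^c$ has degree between $p^c-p^{c-1}$ and $p^c$. A generator of mass zero has weight one and degree less than $p^{\bn-1}$. Hence $D'-wp^{\bn-1}\le\rho\le pD'/(p-1)$, and the lemma follows.
\end{proof}

\section{Proof of Lemma \ref{key}}

We assume \eqref{dig} and $j\ge1$, and consider cohomology in degree $D$. Except in the last subsection, $r=j+n$ and $\bn=n$.

\subsection{The case $s_{j-1}\ge s_j+2n-2$}
Define $K''_j$ as $K'_j$, but with $\mu_r+1$ in place of $\mu_r$. Put $w=\bar s_{j+1}-n+1$, so that $w<(s_j+1)p^j$, and let $L$ be the cone of $\phi\colon K''_j\langle w\rangle\to K_{j+1}\langle w\rangle$. As in \eqref{grcone}, $\gr L$ is the part of weight at most $w$ of $\bigoplus Y_u\ox Q(a+1,\rho)$. By Lemma \ref{est}, only the summands with
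$$
ap^r+(n-2)p^{r-1}<\rho<(a+2)p^r
$$
occur. Hence $H^{n-2}(\gr L)=0$ by Proposition \ref{cone}.

The image of $\xi_j$ in $H^{n-1}L$ has the leading term $\prod_{l>j}e_l^{s_l}\ox\der(v_n^{\bar s_{j+1}})$. It lies in a summand with $a=s_j$ and $\rho=p^n\bar s_{j+1}<(a+1)p^r$. There the source of $\varphi$ is zero, and so $Q(a+1,\rho)=A_\rho$. The leading term is therefore non-zero by Proposition \ref{cone}, and Lemma \ref{lead} proves (1).

\subsection{The case $s_{j-1}<s_j+2n-2$}
Here $s_{j-1}+s_j+4n-7\le12n-20\le p-1$. For $w=6np^j$, Lemma \ref{est} gives
$$
-(7n-1)p^{r-1}<\rho-ap^r<p^r.
$$
This implies \eqref{range}, because $p\ge8n-3$. By \eqref{grcone} and Proposition \ref{cone}, the cone of $\phi\colon K'_j\langle w\rangle\to K_{j+1}\langle w\rangle$ has no cohomology in dimension $n-2$. So $\phi_*$ is injective on $H^{n-1}$, which proves (2).

\subsection{The case $s_j\ge n-1$}
In this subsection we count $e_j$ among the extra generators. Put $P=\{r,r+n,r+2n,\dots\}$. By \eqref{count} for $l=j$, a monomial of $K'_j$ has $s_j$ more extra factors with column in $P$ than with row in $P$.

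Set all the generators $t_c$ of $C$ equal to zero, so that $C$ becomes the constant ring $R=BP_*/p$, and invert the $e_l$ for $l>j$. The extra generators then generate a cosimplicial ideal $\mathfrak e$, since they vanish exactly on the degenerate simplices whose vertex has no extra entry. Let $V$ be the summand of $\mathfrak e/\mathfrak e^2$ spanned by the generators with column in $P$ and row not in $P$. It is the part on which the components of the multidegree in $P$ add up to $1$. By \eqref{count}, a monomial which is excessive at some $c>r$ lies in $\mathfrak e^{3n-4}\subset\mathfrak e^{s_j+1}$. Thus reduction modulo $\mathfrak e^{s_j+1}$ defines a map
$$
K'_j\to\Sym^{s_j}V.
$$

We filter the target by a new weight, which is $1$ on each $v_c$, $p^l$ on $N_{lr}$, and $0$ on the other generators. The new weight of $\Xi_j$ is less than $(s_j+1)p^j$. The old weight of a monomial exceeds the new one by at most $s_jp^j$, and $2s_j+1\le6n$. So $\xi'_j$ maps to the class $\der\Xi_j$ in the truncation of $\Sym^{s_j}V$ at the new weight $(s_j+1)p^j$.

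In this range, $\gr V$ agrees with a cosimplicial free module $\bar V$ over $R[e_l^{\pm1}\mid l>j]$. Indeed, its generators have weight at most $p^j$, so that its structure maps and their identities lift from $R/I^{p^{j+1}}$ to $R$. As a basis of the normalized part of $\bar V^1$ we take the $S_{lc}$ and $T_{lc}$, where $S_{lc}=T_{lc}$ exactly when $c-l<n$. By \eqref{rel}, the differential on $\bar V^0$ is
\begin{align*}
dN_{lr}&=\textstyle\sum_{0<i<r-l}v_i^{p^l}T_{l+i,r},\\
dN_{lc}&=e_lT_{l+n,c}-e_{c-n}S_{l,c-n}&&(c>r,\ l>j),\\
dN_{lc}&=-e_{c-n}S_{l,c-n}&&(c>r,\ l\le j).
\end{align*}

Let $1\le m<n$, and pass to $v_m^{-1}\bar V/I_m$. Pair the generators in these three lines with $T_{l+m,r}$, $T_{l+n,c}$ and $S_{l,c-n}$, respectively. These partners are distinct basis elements. Order the generators by increasing column, and within column $r$ by decreasing row. Then the coefficients of the partners form a triangular matrix with units on the diagonal. So $d$ is split injective in dimension zero, and $v_m^{-1}\bar V/I_m$ is homotopy equivalent to a complex of projective modules in positive dimensions.

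Since $s_j<p$, the $s_j$-th symmetric power of this module is a summand of its tensor power. It therefore has no cohomology below dimension $s_j\ge n-1$. By Lemma \ref{bock}, we have $H^{n-2}\Sym^{s_j}\bar V=0$ and $\der\Xi_j\ne0$ in $H^{n-1}\Sym^{s_j}\bar V$. Now Lemma \ref{lead} proves (3).

\subsection{The case $s_j\le n-2$}
By Lemma \ref{est}, a monomial of $K'_j$ has at most $5n-9$ factors in column $r$, each of weight at most $p^j$. If its weight exceeds $6np^j$, it therefore lies in $I^{p^j}K'_j$. Thus we have projections
\begin{equation}\label{proj}
K'_j\langle6np^j\rangle\to K_j\langle w\rangle\qquad(w<p^j).
\end{equation}
For $w=6np^{j-1}$ the projection sends $\xi'_j$ to $\xi_{j-1}$, which proves (4).

\subsection{The case $1\le s_j\le n-2$ and $p^j\mid s$}
Put $w=p^j-n+1$. By \eqref{proj}, it suffices to show that $\xi=\der_1\cdots\der_{n-1}\Xi_j$ is non-zero in $H^{n-1}K_j\langle w\rangle$. We apply section five with $j-1$ in place of $j$, and with
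$$
r=j+n-1\qand\bn=n-1.
$$
The extra generators in the rows $l\ge r$ generate a cosimplicial ideal, since the paths which start in these rows consist of free generators. We divide both sides of $\phi\colon K'_{j-1}\langle w\rangle\to K_j\langle w\rangle$ by the square of this ideal, and denote the cone by $L$. Then \eqref{grcone} describes $\gr L$, where $Y_u$ now stands for the corresponding quotient, and $a=u_r-s_r$. Lemma \ref{est} gives $-(n+2)p^{r-1}<\rho-ap^r<p^r$, so that \eqref{range} holds.

By \eqref{count} we have $a\le1$. The complex $Q(a,\rho)$ is zero for $a<0$, and is the cone of an identity map for $a=0$. Let $a=1$ and $Y_u\ne0$. Each monomial of $Y_u$ has exactly one extra factor in the rows $l\ge r$. Excess imposes no relation on $Y_u$: at $r+1$ it depends only on $u$, and at $c>r+1$ it is excluded by \eqref{count}.

Write a non-zero element of $Y_u^0$ as $g=\sum g_{lc}N_{lc}$, where $l\ge r$ and $c>l+n$. Modulo the generators $S$ and $U$ in the rows less than $r$, we have
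$$
dg=\sum g_{lc}\,(e_lT_{l+n,c}-e_{c-n}S_{l,c-n}).
$$
Looking at the largest $c$ which occurs, we see that
\begin{equation}\label{dg}
\text{$dg$ involves an entry of $T$ in a row $\ge r+n$.}
\end{equation}
In particular, $H^0Y_u=0$. Since $H^iQ(1,\rho)=0$ for $i<n-2$ by Proposition \ref{cone}, we conclude that $H^{n-2}(\gr L)=0$.

By \eqref{rel}, we have $de_j\equiv v_{n-1}^{p^j}T_{r,r+1}$ mod $I_{n-1}$. As $\bar s_j=0$, it follows that
$$
\der_{n-1}\Xi_j\equiv s_jv_{n-1}^{p^j-1}y\mod I^{p^j},\qquad\text{where }y=T_{r,r+1}\,\Xi_j/e_j.
$$
So the image of $\xi$ in $H^{n-1}L$ has the leading term $\pm s_j\,y\ox\der_1\cdots\der_{n-2}(v_{n-1}^{p^j-1})$. It lies in a summand with $a=1$ and $\rho=p^r-p^{n-1}$, where $Q(1,\rho)=A_\rho$. The cocycle $y$ is not a coboundary by \eqref{dg}, and the second factor is non-zero by Proposition \ref{cone}. Lemma \ref{lead} proves (5). \qed

\section{Proof of Lemma \ref{local}}

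Let $E^\bullet$ be the cobar complex of the $E(n)_*E(n)$-comodule $E=E(n)_*/p$, and put $J=(v_1^p,\dots,v_{n-1}^p)$. The ring $E^k$ is flat over $E$, and is ind-\'etale modulo $I_n$. So its relative Frobenius map is an isomorphism modulo every power of $I_n$. This means that $E^k/J^i$ is free over its subring of $p$-th powers, on the monomials in $v_1,\dots,v_n$ with exponents less than $p$.

Modulo $(J,v_n^p-1)$, the $p$-th powers form the cobar complex of the Morava stabilizer algebra $S(n)=\F_p[t_1,t_2,\dots]/(t_i^{p^n}-t_i)$. Hence a quotient comodule $M$ of $E/(J,v_n^p-1)$ is an $S(n)$-comodule with the same cobar complex. For $c\le n$, Lemma \ref{gr} and the degree show that $U_{lc}\in I_n^{p^l}$. Thus, if $v_1I_n^p$ annihilates $M$, then \eqref{row0} shows that the coaction is linear:
\begin{equation}\label{lin}
v_c\mapsto\sum_{l=1}^cv_l\ox t_{c-l}^{p^l}.
\end{equation}

We recall Ravenel's increasing filtration of $S(n)$, in which $t_i^{p^l}$ has filtration $i$ for $i\le n$ \cite[6.3.1--6.3.3, 6.3.8]{r}. For $p>n+1$, the dual of the associated graded is the enveloping algebra of a Lie algebra of dimension $n^2$. Its Koszul complex is the exterior algebra $X$ on the elements $h_{lc}$ corresponding to $t_{c-l}^{p^l}$, where $0<c-l\le n$ and $h_{l+n,c+n}=h_{lc}$. Give $v_c$ the filtration $c-n$. Then the associated graded of the cobar complex of $M$ has the cohomology of $M\ox X$, with
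$$
dh_{lc}=-\sum_{l<i<c}h_{li}h_{ic}\qand dv_c=\sum_{0<l<c}v_lh_{lc}.
$$
The comparison map takes the multilinear part of a cochain and reads tensor products as exterior products.

\subsection{The complex $M\ox X$}
Let $m\in\{n-2,n-1\}$ and $M=E/(I_n^p+I_m^3,\,v_n^p-1)$. We regard $h_{lc}$ as an arrow from $l$ to $c$ in $\Z/n$. Consider a monomial of $M\ox X$ of dimension $i\le n-1$ and of degree congruent to $D$ modulo $p^n-1$. Let $a_l$ be its exponent of $v_l$, and put
$$
\beta_l=a_l+1+\#\{\text{arrows into $l$}\}-\#\{\text{arrows out of $l$}\}\qquad(1\le l<n).
$$
The differential preserves $\beta$.

\begin{lemma}\label{type}
One of the following holds.
\begin{enumerate}
\item $\beta=0$ and $i\ge n-1+a_1+\dots+a_{n-1}$.
\item For some $k$ with $m\le k<n$, the non-zero components of $\beta$ are $\beta_1=1$, $\beta_k=p$ and, if $k=n-2$, $\beta_{n-1}=-1$. In this case $p-n\le a_k<p$.
\end{enumerate}
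Moreover, $H^i(M\ox X)=0$ in these degrees for $i\le n-2$.
\end{lemma}

\begin{proof}
Put $\gamma_l=\beta_l+\dots+\beta_{n-1}$, so that $-n<\gamma_l<p+2n$. The condition on the degree says that
$$
\sum_{l=1}^{n-1}\gamma_lp^{l-1}=\lambda(1+p+\dots+p^{n-1})
$$
for an integer $\lambda$, which must be $0$ or $1$. So there are carries $\kappa_l\in\{0,1\}$ with $\kappa_0=0$, $\kappa_{n-1}=\lambda$ and $\gamma_l-\lambda+\kappa_{l-1}=p\kappa_l$. With $\kappa_n=0$, we get
$$
\beta_l=p(\kappa_l-\kappa_{l+1})+\kappa_l-\kappa_{l-1}.
$$
Since $\beta_l>-n$, there is a $k\ge0$ such that $\kappa_l=1$ exactly for $1\le l\le k$. If $k=0$, then $\beta=0$ and at least $a_l+1$ arrows leave each $l$, which gives (1). Otherwise $a_k\ge p-n>2$, so that $k\ge m$, and we have (2).

In case (2), counting the arrows which leave the points $l\ne k$ gives
$$
i\ge n-3+\sum_{l\ne k,n}a_l.
$$
Thus the relation $I_m^3=0$ has no effect in dimensions at most $n-1$. Filter this summand by $a_k+i$. The differential of the associated graded is
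\begin{equation}\label{kos}
\sum_{0<l<k}v_lh_{lk}\,\frac{\der}{\der v_k}.
\end{equation}
It preserves $a_1+\dots+a_{n-1}$, and $a_k$ is prime to $p$. Up to units it is therefore a Koszul differential, whose cohomology is spanned by the monomials containing $h_{1k}\cdots h_{k-1,k}$ and none of $v_1,\dots,v_{k-1}$. If $k=n-1$, such a monomial has a further arrow into $1$. If $k=n-2$, it has two further arrows out of $n-1$. In both cases its dimension is at least $n-1$.
\end{proof}

\subsection{The case $s_0\ge n-1$}
We compute $\der_l$ with values in $E/(I_l+I_n^l,\,v_n^p-1)$, where \eqref{lin} holds. We find that $x_s$ modulo $I_n$ has the leading term
$$
\pm s(s-1)\cdots(s-n+2)\,v_n^{s-n+1}h,\qquad h=h_{1n}h_{2n}\cdots h_{n-1,n}.
$$
The coefficient is non-zero. By Lemma \ref{type}, $X$ has no monomial of dimension $n-2$ in this degree, and $h$ is its only monomial of dimension $n-1$. Hence $x_s$ is non-zero modulo $I_n$, and part (1) holds in this case.

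Now let $s_0=n-1$, so that $p\mid D$, and suppose that $\alpha^{(n)}_s$ vanishes in $H^n(E(n)_*/I_n)$. By the exact sequence
$$
0\to E(n)_*/I_n\xrightarrow{p}E(n)_*/I_n^2\to E/I_n^2\to0,
$$
the image of $x_s$ lifts to $H^{n-1}(E(n)_*/I_n^2)$. We extend scalars to $\mathbb W=W(\F_{p^n})$ and apply Morava's change of rings theorem. It identifies these groups with the $\F_{p^n}^\times$-invariants in the cohomology of the strict stabilizer group $G$, with coefficients in the corresponding quotient of $\mathbb W[[u_1,\dots,u_{n-1}]]u^{-D}$. We denote these invariants by $\mathcal H^*(-)$.

Since $p\mid D$, the group $G$ fixes $u^{-D}$ modulo $I_n^2$. The quotient by the submodule $(\mathbb W/p^2)u^{-D}$ corresponds to $I_nE/I_n^2E$, and its $\mathcal H^{n-1}$ vanishes by Lemma \ref{type}. Therefore the reduction
\begin{equation}\label{red}
\mathcal H^{n-1}((\mathbb W/p^2)u^{-D})\to\mathcal H^{n-1}(\F_{p^n}u^{-D})
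\end{equation}
has $x_s\ne0$ in its image.

The group $G$ is $p$-valued, and $\gr G\ox\F_{p^n}$ is the Lie algebra of $n\times n$ matrices over $\F_{p^n}[\pi]$ which are strictly upper triangular modulo $\pi$. Lazard's filtered resolution \cite[Ch.~V, \S2]{laz} gives a spectral sequence from the cohomology of this Lie algebra with coefficients in $\F_{p^n}[\pi]/(\pi^2)$ to $H^*(G;\mathbb W/p^2)$. Its Koszul complex is $\F_{p^n}[\pi]/(\pi^2)\ox X$, in which
$$
dh_{ln}=-\sum_{l<i<n}h_{li}h_{in}-\pi\sum_{n\le i\le l+n}h_{li}h_{i,2n}.
$$
It follows that
$$
dh=\pm\pi\sum_{l=1}^{n-1}(h_{l,l+n}-h_{n,2n})\,h\ne0.
$$
So the source of \eqref{red} has length at most one over $\mathbb W$. Since $\mathcal H^{n-2}(\F_{p^n}u^{-D})=0$, the kernel of \eqref{red} is isomorphic to $\mathcal H^{n-1}(\F_{p^n}u^{-D})\ne0$. Thus \eqref{red} is zero. This contradiction proves part (2).

\subsection{The case $1\le s_0\le n-2$}
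Put $m=n-1$ if $s_1\ne s_0$, and $m=n-2$ if $s_1=s_0$. By a \emph{form} we mean a homogeneous polynomial in $v_m,\dots,v_n$, of polynomial degree less than $p$, whose coefficients are $p$-th powers in $E^\bullet$. A form of negative degree is zero.

\begin{lemma}\label{coch}
Modulo $(I_m+J,\,v_n^p-1)$, the element $\der_m\cdots\der_{n-1}(v_n^s)$ is represented by $f+v_m^{p-1}\zeta$, where $f$ is a form of degree $s_0-n+m$, and $\zeta$ has the leading term
$$
\bar\zeta=\begin{cases}
(s_1-s_0)\,v_n^{s_0}h_{n,n+1}&\text{if $m=n-1$,}\\
s_0(s_0+1)\,v_n^{s_0-1}h_{n-1,n+1}h_{n-1,n}&\text{if $m=n-2$.}
\end{cases}
$$
\end{lemma}

\begin{proof}
Write $a,b,v$ for $v_{n-2},v_{n-1},v_n$, and denote $\eta_R$ by a prime. Put $x=t_1^{p^{n-1}}$, $y=t_1^{p^n}$ and $z=t_2^{p^{n-1}}$. We work modulo $I_{n-2}+J^3$, which contains $v_1$. For $l\ge2$ and $c\le n+1$, the element $U_{lc}$ has weight at least $p^2$ and degree less than $|v_n^p|$. So it lies in $I_n^{p^2-p}$, and vanishes here. Thus \eqref{row0} gives
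\begin{gather*}
b'=b+at_1^{p^{n-2}}-a^pt_1,\qquad v'=v+bx+at_2^{p^{n-2}}-b'^pt_1,\\
v'^pt_1=vy+bz+at_3^{p^{n-2}}.
\end{gather*}
Consequently $b'^p=b^p+a^px$ and $v'^p=v^p+b^py+a^pz$. Modulo $(a,b^{p+1})$ we obtain
$$
v'^s=v^{s-s_0}(v+bx)^{s_0}+(s_1-s_0)b^pv^{s-p}y,
$$
which proves the lemma for $m=n-1$.

Let $m=n-2$, and put $\Delta=v^{p+1}$. The factor $v^s/\Delta^{s_0}$ is a power of the cocycle $v^{p^2}$, and may be omitted. The formulas above show that $t_1$, $b'$ and $v'$ are linear forms. So the forms of a fixed degree make up a subcomplex, and so do their products with $a$. Modulo $a$ times forms, we have
$$
\Delta'=(v+bx)v'^p-(vy+bz)b'^p=\Delta+b\omega+a^pv\bar z,
$$
where $\bar z=z-xy$ and $\omega=v^px-b^p\bar z$. Hence $\der_{n-1}(\Delta^{s_0})$ is represented modulo $b^{3p-1}$ by the form
$$
g=\big((\Delta+b\omega)^{s_0}-\Delta^{s_0}\big)/b
$$
of degree $s_0-1$. Modulo $a$ times forms and $a^pJ$, we have
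$$
d(\Delta^{s_0})=bg+s_0a^pv\bar z(\Delta+b\omega)^{s_0-1}\qand db=-a^pt_1.
$$
Applying $d$ to the first equality gives
$$
b\,dg=a^p\Big(t_1\ox g-s_0\,d\big(v\bar z(\Delta+b\omega)^{s_0-1}\big)\Big).
$$
Multiplication by $b$ is injective on the forms in $b$ and $v$ of degree $s_0-1$. Therefore $dg=af+a^p\zeta$ for forms $f$ and $\zeta$, and $f+a^{p-1}\zeta$ represents $\der_{n-2}\der_{n-1}(\Delta^{s_0})$ modulo $J$.

Modulo $(a,J,v^p-1)$, we have $g=((v+bx)^{s_0}-v^{s_0})/b$ and
$$
b\zeta=(vy+bz)\ox g-s_0\,d\big(v\bar z(v+bx)^{s_0-1}\big).
$$
The elements $v,b,x,y,z$ have the filtrations $0,-1,1,1,2$, and the right hand side is homogeneous of filtration $2$. So $\zeta$ has filtration $3$. Its bilinear part is
$$
s_0v^{s_0-1}\big(z\ox x-x\ox z+(s_0-1)z\ox x\big),
$$
which gives $\bar\zeta$.
\end{proof}

We compute the remaining homomorphisms $\der_l$, $l<m$, with values in
$$
E/(I_l+J+I_n^{p+l-1}+I_m^{l+2},\,v_n^p-1).
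$$
For $l=1$ this is $M$, and \eqref{lin} holds in all the short exact sequences involved. The cochains $f$ and $v_m^{p-1}\zeta$ are separately cocycles, as we see from the exponent of $v_m$. Each $\der_l$ may be computed on $f$ in the polynomial ring with the coaction \eqref{lin}, where it lowers the polynomial degree by one. Since $s_0-n+1<0$, we obtain $\der_1\cdots\der_{m-1}f=0$.

Therefore the image of $x_s$ in $H^{n-1}M$ has the leading term $\der_1\cdots\der_{m-1}(v_m^{p-1}\bar\zeta)$ in $H^{n-1}(M\ox X)$. It lies in the summand of Lemma \ref{type}(2) for $k=m$. For the filtration by $a_m+i$, its own leading term is
$$
\pm(p-1)(p-2)\cdots(p-m+1)\,v_m^{p-m}h_{1m}\cdots h_{m-1,m}\,\bar\zeta.
$$
This is a non-zero monomial without $v_1,\dots,v_{m-1}$, and so it is not in the image of \eqref{kos}. By Lemma \ref{type} and its proof, neither of the two associated graded complexes has cohomology in dimension $n-2$. Applying Lemma \ref{lead} twice, we see that $x_s\ne0$ in $H^{n-1}M$. This completes the proof of part (1). \qed

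\end{document}
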